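\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1} }}{\hfill$\Box$\bigskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A spectral Tur\'{a}n theorem for all positive eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r\geq2$ and let $G$ be a $K_{r+1}$-free graph of order $n$. We compare $s^{+}(G)$, the sum of the squares of the positive eigenvalues of $G$, with the spectral radius $\mu(T_r(n))$ of the Tur\'{a}n graph:

(a) If $n$ exceeds an absolute constant, independent of $r$, then
\[
s^{+}(G)<\mu^{2}(T_r(n))
\]
unless $G=T_r(n)$.

(b) For every $n$,
\[
s^{+}(G)\leq(1-1/r)\,n\,\mu(T_r(n)).
\]

The exponent $2$ in (a) cannot be lowered.\bigskip

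\textbf{Keywords: }\textit{clique number, spectral radius, Tur\'{a}n graph, positive square energy, random partition}
\end{abstract}

\section{Introduction}

For a graph $G$ of order $n$, let $\mu(G)=\mu_1(G)\geq\cdots\geq\mu_n(G)$ be its adjacency eigenvalues, and set
\[
s^{+}(G)=\sum_{\mu_i(G)>0}\mu_i^{2}(G).
\]
As usual, $T_r(n)$ stands for the $r$-partite Tur\'{a}n graph of order $n$.

Let $G$ be $K_{r+1}$-free. Wilf's bound $\mu(G)\leq(1-1/r)n$ \cite{Wil86} has been sharpened in two directions. First, Nikiforov \cite{Nik07} (see also Guiduli \cite{Gui96}) proved that
\begin{equation}
\mu(G)<\mu(T_r(n))\quad\text{unless }G=T_r(n). \label{nik}
\end{equation}
Second, Liu, Tang and Zhang \cite{LTZ26} recently confirmed a conjecture of Elphick and Wocjan \cite{ElWo18} by proving that
\begin{equation}
s^{+}(G)\leq(1-1/r)^{2}n^{2}. \label{ltz}
\end{equation}
Jayarajan, Kannan, Pragada and Roy \cite{JKPR26} gave a localized form of (\ref{ltz}), which coincides with (\ref{ltz}) when every vertex lies in an $r$-clique.

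Inequality (\ref{nik}) is exact for every $n$, but it concerns a single eigenvalue. Inequality (\ref{ltz}) concerns all positive eigenvalues, but it is not attained unless $r$ divides $n$, and so it does not imply (\ref{nik}). Our main result contains both, for all but finitely many pairs $(n,r)$.

\begin{theorem}
\label{th1}There is an absolute constant $r_0$ with the following property. Let $r\geq2$ and let $G$ be a $K_{r+1}$-free graph of order $n$. If $r=2$, or $r\geq r_0$, or $n\geq9r^{5}$, then
\begin{equation}
s^{+}(G)<\mu^{2}(T_r(n))\quad\text{unless }G=T_r(n). \label{main}
\end{equation}
In particular, if $n\geq9r_0^{5}$, then (\ref{main}) holds for every $r\geq2$.
\end{theorem}

Since $T_r(n)$ has just one positive eigenvalue, Theorem \ref{th1} gives the exact maximum of $s^{+}$ and the unique extremal graph. We have not proved (\ref{main}) for the remaining pairs $(n,r)$. However, the following bound has no exceptions, and it improves (\ref{ltz}) whenever $r$ does not divide $n$.

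\begin{theorem}
\label{th2}If $r\geq2$ and $G$ is a $K_{r+1}$-free graph of order $n$, then
\[
s^{+}(G)\leq(1-1/r)\,n\,\mu(T_r(n)).
\]
\end{theorem}

Our proofs use the random partition studied in \cite{LTZ26}, and the local inequality proved there, quoted below as (\ref{loc}). We add two ideas. The vertices are weighted by an eigenvector of the matrix that the weighted partition itself produces. Also, we bound $s^{+}(G)$ in two ways, and use the fact that block sizes are integers to show that the two bounds cannot both be too large.

\section{Proofs}

Let $G$ have vertex set $V$ and adjacency matrix $A$. Write $\Gamma(u)$ for the neighborhood of $u$ and set $C(u)=V\setminus\Gamma(u)$; thus $u\in C(u)$. The sums $\sum_{u\sim v}$ and $\sum_{u\not\sim v}$ run over the \emph{ordered} pairs of distinct adjacent and distinct nonadjacent vertices. For a vector $\mathbf{x}$ and $U\subset V$, set $x(U)=\sum_{u\in U}x_u$. Matrices carry the Frobenius norm, and $\one(\cdot)$ is an indicator. Throughout,
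\[
c=1-1/r,\qquad k=\lfloor n/r\rfloor,\qquad\lambda=\mu(T_r(n)),\qquad s=s^{+}(G).
\]
The degrees of $T_r(n)$ belong to $\{n-k-1,n-k\}$ and their sum is at least $cn^{2}-r/4$. Together with Wilf's bound, this gives
\begin{equation}
n-k-1\leq\lambda\leq n-k,\qquad cn-\frac{r}{4n}\leq\lambda\leq cn. \label{lam}
\end{equation}

We start with two bounds on $s$. The first is a weighted form of an argument in \cite{LTZ26}; the second comes from the semidefinite description of $s^{+}$ used by Zhang \cite{Zha24}.

\begin{proposition}
\label{pmat}Let $Q=(q_{uv})$ be a nonnegative symmetric matrix with $q_{uv}>0$ whenever $u\sim v$. Suppose that $Q$ has exactly one positive eigenvalue $\nu$, with a positive eigenvector $\mathbf{x}$, and let $Z=(z_{uv})=\nu\mathbf{x}\mathbf{x}^{T}/\|\mathbf{x}\|^{2}$. Then
\[
s\leq\sum_{u\sim v}\frac{z_{uv}}{q_{uv}}\qquad\text{and}\qquad s\leq\|A+Z-Q\|^{2}.
\]
\end{proposition}

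\begin{proof}
Let $X$ be the positive part of $A$ in its spectral decomposition, so that $s=\|X\|^{2}=\tr(AX)$. The matrix $Z-Q$ is positive semidefinite, and by the Schur product theorem so is $(X_{uv}^{2}/z_{uv})$. Their inner product is nonnegative, that is, $\sum_{u,v}q_{uv}X_{uv}^{2}/z_{uv}\leq s$. Now the Cauchy--Schwarz inequality gives
\[
s^{2}=\Big(\sum_{u\sim v}X_{uv}\Big)^{2}\leq s\sum_{u\sim v}\frac{z_{uv}}{q_{uv}}.
\]
The second bound follows from $s\leq\tr\big(X(A+Z-Q)\big)\leq\sqrt{s}\,\|A+Z-Q\|$.
\end{proof}

\begin{proposition}
\label{peasy}Assertion (\ref{main}) holds if $G$ is $r$-partite, and also if $G$ is $K_{r+1}$-free and has an isolated vertex.
\end{proposition}

\begin{proof}
We may assume that $n\geq2$. An $r$-partite $G$ is a spanning subgraph of a complete multipartite graph $K$ with at least $2$ and at most $r$ classes. Taking for $Q$ the adjacency matrix of $K$, we get
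\[
s\leq\sum_{u\sim v}z_{uv}\leq\tr(QZ)=\mu^{2}(K),
\]
and the second inequality is strict unless $G=K$. Now apply (\ref{nik}) to $K$.

If $G$ is not $r$-partite, then $n>r$. If, in addition, $G$ has an isolated vertex, then (\ref{ltz}) and (\ref{lam}) give $\sqrt{s}\leq c(n-1)<\lambda$.
\end{proof}

As $\lambda\leq cn$, both theorems hold for the graphs in Proposition \ref{peasy}. Hence, \emph{for the rest of this section, $G$ is $K_{r+1}$-free, is not $r$-partite, and has no isolated vertices.} In particular, $n>r$ and $k\geq1$.\bigskip

\emph{A random partition}\medskip

Let $\mathbf{x}$ be a positive vector with $x(V)=n$, and let $S_1=V$. As long as $S_i\neq\varnothing$, choose a \emph{pivot} $v_i\in S_i$, taking $v$ with probability $x_v/x(S_i)$, and set
\[
B_i=S_i\cap C(v_i),\qquad S_{i+1}=S_i\setminus B_i.
\]
The \emph{blocks} $B_i$ partition $V$. There are at least two blocks, and there are at most $r$, because the pivots form a clique. Let $p_v$ be the probability that $v$ is a pivot, let $q_{uv}$ be the probability that $u$ and $v$ lie in different blocks, and set $Q(\mathbf{x})=(q_{uv})$. Note that $p_v>0$, that $\sum_vp_v\leq r$, and that $q_{uv}>0$ if $u\sim v$.

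Liu, Tang and Zhang \cite[Theorem 2.3]{LTZ26} proved that, for every graph of order $n$ with all weights equal, and for every vertex $v$,
\begin{equation}
\frac{1}{p_v}+\sum_{u\in\Gamma(v)}\frac{1}{q_{uv}}\leq n. \label{loc}
\end{equation}
For integer weights, apply (\ref{loc}) to the graph in which each vertex $v$ is replaced by $x_v$ independent twins. A given twin of $v$ is a pivot with probability $p_v/x_v$, and so
\[
\frac{x_v}{p_v}+\sum_{u\in\Gamma(v)}\frac{x_u}{q_{uv}}\leq x(V).
\]
By scaling and continuity, this holds for all positive weights. Multiplying by $x_v$ and summing, we obtain
\begin{equation}
\sum_{u\sim v}\frac{x_ux_v}{q_{uv}}\leq n^{2}-\sum_v\frac{x_v^{2}}{p_v}. \label{harm}
\end{equation}

\begin{proposition}
\label{pfix}The vector $\mathbf{x}$ can be chosen so that $Q(\mathbf{x})$ has exactly one positive eigenvalue and $\mathbf{x}$ is an eigenvector to it.
\end{proposition}

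\begin{proof}
Let $\mathcal{K}$ be the convex hull of the adjacency matrices of the complete multipartite graphs on $V$ with at least two classes. Every $M\in\mathcal{K}$ is nonnegative and irreducible. It is also the all-ones matrix minus a positive semidefinite matrix, so it has exactly one positive eigenvalue. Its Perron vector $\mathbf{x}(M)$, scaled to have sum $n$, is positive and depends continuously on $M$. Hence $M\mapsto Q(\mathbf{x}(M))$ is a continuous map of $\mathcal{K}$ to itself, and Brouwer's theorem provides a fixed point.
\end{proof}

Fix such a vector $\mathbf{x}$. Let $\nu$ be the positive eigenvalue of $Q=Q(\mathbf{x})$, and set $\zeta=\nu/\|\mathbf{x}\|^{2}$, so that $z_{uv}=\zeta x_ux_v$. Evaluating $\mathbf{x}^{T}Q\mathbf{x}$, we find that
\begin{equation}
\nu\|\mathbf{x}\|^{2}=n^{2}-\E\sum_ix(B_i)^{2}. \label{nu}
\end{equation}

Next we assign a cost to each block. Let $f(t)=t/(\lambda+t)$, and let $\ell$ be the affine function that agrees with $f$ at $k$ and $k+1$. For a nonempty set $B\subset V$, put
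\[
\Psi(B)=x(B)^{2}+\lambda\sum_{u\in B}x_u^{2}-2n\,x(B)+n^{2}\ell(|B|),
\]
and let $\sigma=\E\sum_i\Psi(B_i)$. Also, define
\[
h_k(B)=\max\{|B|-k,0\},\qquad h_{k+1}(B)=\max\{k+1-|B|,0\}.
\]

\begin{proposition}
\label{pcost}If $|B|=j\geq1$, then
\begin{equation}
\Psi(B)\geq\frac{n^{2}\lambda(j-k)(j-k-1)}{(\lambda+k)(\lambda+k+1)(\lambda+j)}\geq0 \label{psi1}
\end{equation}
and
\begin{equation}
\big(x(B)-nf(t)\big)^{2}\leq\Psi(B)+h_t(B)\quad\text{for }t\in\{k,k+1\}. \label{psi2}
\end{equation}
Moreover,
\begin{equation}
0\leq\sigma\leq(\lambda-\nu)\|\mathbf{x}\|^{2}. \label{sig}
\end{equation}
\end{proposition}

\begin{proof}
Expanding the squares, we see that for every $t>0$,
\begin{align*}
\Psi(B)={}&\big(x(B)-nf(t)\big)^{2}+\lambda\sum_{u\in B}\Big(x_u-\frac{n}{\lambda+t}\Big)^{2}\\
&+n^{2}\big(\ell(j)-f(t)-f'(t)(j-t)\big).
\end{align*}
For $t=j$, the last term is the fraction in (\ref{psi1}), which is nonnegative because $j$ is an integer. For $t=k$ and $t=k+1$, the last term equals, respectively,
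\[
-\frac{n^{2}\lambda(j-k)}{(\lambda+k)^{2}(\lambda+k+1)}\qquad\text{and}\qquad-\frac{n^{2}\lambda(k+1-j)}{(\lambda+k)(\lambda+k+1)^{2}}.
\]
By (\ref{lam}), we have $\lambda/(\lambda+k)\leq1-1/n$ and $(\lambda+k)(\lambda+k+1)\geq n(n-1)$. Thus the last term is at least $-h_t(B)$, and (\ref{psi2}) follows.

Let $n_1,\ldots,n_r\in\{k,k+1\}$ be the class sizes of $T_r(n)$. The eigenequations for $\lambda$ give $\sum_if(n_i)=1$, and so $\sum_i\ell(n_i)=1$. Since $f$ is concave, $\ell(0)\geq f(0)=0$. As there are at most $r$ blocks, it follows that $\sum_i\ell(|B_i|)\leq1$. Therefore,
\[
\sigma\leq\E\sum_ix(B_i)^{2}+\lambda\|\mathbf{x}\|^{2}-n^{2},
\]
and (\ref{nu}) implies (\ref{sig}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The Cauchy--Schwarz inequality gives $\sum_vx_v^{2}/p_v\geq n^{2}/r$ and $\|\mathbf{x}\|^{2}\geq n$. Hence, by Proposition \ref{pmat} and (\ref{harm}),
\begin{equation}
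s\leq\zeta cn^{2}\leq cn\nu. \label{cnnu}
\end{equation}
Since $\nu\leq\lambda$ by (\ref{sig}), the theorem is proved.
\end{proof}

For Theorem \ref{th1} we need finer information about the partition. Set
\begin{gather*}
W=\E\sum_ix(B_i)^{2}-\sum_v\frac{x_v^{2}}{p_v},\qquad\Lambda=\frac12\sum_{u\not\sim v}\min\{q_{uv},1-q_{uv}\},\\
L_j=\sum_{u\sim v}x_ux_v(1-q_{uv})^{j}\qquad(j=1,2,3).
\end{gather*}
Since $G$ is not $r$-partite, some block always contains an edge, and so $L_1>0$.

Given a function $g$ on the subsets $S$ of $V$, write $I[g]=\E\sum_ig(S_i)/x(S_i)$, where the sum is over the nonempty sets $S_i$. Conditioning on $S_i$, we see that for every function $F$,
\begin{equation}
\E\sum_iF(S_i,v_i)=I\Big[\sum_{v\in S}x_vF(S,v)\Big]. \label{occ}
\end{equation}
Let $\tau(U)=I[\one(U\subset S)]$. A nonempty set $U$ ceases to be contained in $S_i$ exactly once, namely, at the first pivot from $C(U)=\bigcup_{u\in U}C(u)$. Hence,
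\begin{equation}
\sum_{w\in C(U)}x_w\tau(U\cup\{w\})=I\big[\one(U\subset S)\,x(S\cap C(U))\big]=1. \label{once}
\end{equation}
For $U=\{u,v\}$, this pivot separates $u$ from $v$ precisely when it lies in just one of $C(u)$ and $C(v)$. Thus,
\begin{equation}
q_{uv}=\sum_{w\in C(u)\triangle C(v)}x_w\tau(\{u,v,w\}),\quad1-q_{uv}=\sum_{w\in C(u)\cap C(v)}x_w\tau(\{u,v,w\}). \label{q}
\end{equation}
Let $\mathcal{T}$ be the set of ordered triples $T=(u,w,v)$ with $u\sim v$ and $w\in C(u)\cap C(v)$, and let $\pi(T)=x_ux_wx_v\tau(T)$. From (\ref{q}) we get
\begin{equation}
L_1=\sum_{T\in\mathcal{T}}\pi(T),\qquad\sum_{u\not\sim v}x_ux_vq_{uv}=2L_1. \label{tri}
\end{equation}
This count of triples goes back to the analysis of random pivots by Ailon, Charikar and Newman \cite{ACN08}.

\begin{proposition}
\label{ptwo}We have $L_2+L_3\leq W$, and
\begin{align}
s-\nu^{2}&\leq\zeta W, \label{b1}\\
s-\nu^{2}&\leq\sum_{u\sim v}(1-q_{uv})^{2}-\sum_{u\not\sim v}q_{uv}(z_{uv}-q_{uv}). \label{b2}
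\end{align}
\end{proposition}

\begin{proof}
By (\ref{harm}) and (\ref{nu}),
\[
\sum_{u\sim v}\frac{x_ux_v}{q_{uv}}\leq\nu\|\mathbf{x}\|^{2}+W,
\]
and so (\ref{b1}) follows from Proposition \ref{pmat}. By (\ref{tri}),
\[
\nu\|\mathbf{x}\|^{2}=\mathbf{x}^{T}Q\mathbf{x}=\sum_{u\sim v}x_ux_v+L_1.
\]
Since $1/q\geq1+(1-q)+(1-q)^{2}+(1-q)^{3}$ for $0<q\leq1$, the last two displays give $L_2+L_3\leq W$.

Finally, (\ref{tri}) shows that $2\tr\big(Z(A-Q)\big)=-2\zeta L_1=-\sum_{u\not\sim v}z_{uv}q_{uv}$. Expanding $\|Z+(A-Q)\|^{2}$ in Proposition \ref{pmat}, we obtain (\ref{b2}).
\end{proof}

We estimate $W$ by comparing the block of a pivot $v$ with the fixed set
\[
D(v)=\{u\in C(v):q_{uv}\leq1/2\}.
\]
Note that $v\in D(v)$. Let $t(v)=k$ if $|D(v)|\leq k$, and $t(v)=k+1$ otherwise. Put $H_i=h_{t(v_i)}(B_i)$. The choice of $t(v)$ ensures that
\begin{equation}
H_i\leq|B_i\triangle D(v_i)|. \label{hd}
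\end{equation}

\begin{proposition}
\label{pvar}We have $W\leq\sigma+\E\sum_iH_i\leq\sigma+\Lambda$.
\end{proposition}

\begin{proof}
By (\ref{occ}) and (\ref{once}), $\E\sum_i\one(v_i=v)x(B_i)=x_v$ for each vertex $v$. Hence, for any real numbers $y_v$,
\[
\E\sum_i\big(x(B_i)-y_{v_i}\big)^{2}=\E\sum_ix(B_i)^{2}+\sum_v(p_vy_v^{2}-2x_vy_v)\geq W.
\]
Taking $y_v=nf(t(v))$ and applying (\ref{psi2}), we get the first inequality.

At most one vertex of a nonadjacent pair $\{u,v\}$ is a pivot, so the pair contributes at most $1$ to $\sum_i|B_i\triangle D(v_i)|$. If $q_{uv}\leq1/2$, it contributes only when $u$ and $v$ lie in different blocks. If $q_{uv}>1/2$, it contributes only when they lie in the same block. Now the second inequality follows from (\ref{hd}).
\end{proof}

The next two propositions apply when the weights are nearly equal.

\begin{proposition}
\label{pvar2}If $r$ is sufficiently large and $3/4\leq x_v\leq3/2$ for all $v$, then
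\[
W\leq\frac53\sigma+\frac{54}{k}\Lambda.
\]
\end{proposition}

\begin{proof}
We first show that
\begin{equation}
H_i\leq\frac23\Psi(B_i)+\frac6k\,x(B_i)\one\big(B_i\neq D(v_i)\big). \label{hh}
\end{equation}
Write $h=H_i$ and $j=|B_i|$. If $h=0$, then (\ref{hh}) follows from (\ref{psi1}). If $h\in\{1,2\}$, then $B_i\neq D(v_i)$ by (\ref{hd}), and $j\geq\max\{1,k-1\}\geq k/2$. Thus $x(B_i)\geq3k/8$, and (\ref{hh}) holds. If $h\geq3$, then $(j-k)(j-k-1)=h(h-1)$ and $j\leq k+h$. So (\ref{psi1}) and (\ref{lam}) give
\[
\Psi(B_i)\geq\frac{n\lambda h(h-1)}{(n+1)(n+h)}\geq\frac{2n\lambda}{(n+1)(n+3)}\,h\geq\frac32h,
\]
since $n>r$ and $r$ is large. This proves (\ref{hh}).

Let $S(v)$ be the last set $S_i$ containing $v$, and let $\mathcal{E}_v$ be the event that $S(v)\cap C(v)\neq D(v)$. Applying (\ref{occ}) twice, we find that
\begin{align*}
\E\sum_ix(B_i)\one\big(B_i\neq D(v_i)\big)&=\sum_vx_vI\big[\one\big(v\in S,\ S\cap C(v)\neq D(v)\big)\,x(S\cap C(v))\big]\\
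&=\sum_vx_v\Pr(\mathcal{E}_v).
\end{align*}
The event $\mathcal{E}_v$ can occur in three ways.

(i) Some $u\in D(v)$ is not in $S(v)$. This has probability at most $\sum_{u\in D(v)}q_{uv}$.

(ii) The block containing $v$ meets $C(v)\setminus D(v)$. This has probability at most $\sum_{u\in C(v)\setminus D(v)}(1-q_{uv})$.

(iii) Neither (i) nor (ii) occurs. Then $S(v)$ contains a vertex $u\in C(v)\setminus D(v)$ which is not in the block of $v$. The pivot $w$ of this block belongs to $D(v)$, and $u\in C(v)\setminus C(w)$. For a given $w$, by (\ref{occ}) and (\ref{q}), this has probability at most
\[
x_w\sum_{u\in C(v)\setminus C(w)}\tau(\{u,v,w\})\leq2\sum_{u\in C(v)\setminus C(w)}x_u\tau(\{u,v,w\})\leq2q_{vw}.
\]

Altogether, $\Pr(\mathcal{E}_v)\leq3\sum_{u\in C(v)}\min\{q_{uv},1-q_{uv}\}$, and so $\sum_vx_v\Pr(\mathcal{E}_v)\leq9\Lambda$. The assertion now follows from (\ref{hh}) and Proposition \ref{pvar}.
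\end{proof}

\begin{proposition}
\label{plin}If $x_v\geq3/4$ for all $v$, then $L_1\leq24kL_2+9\sigma$.
\end{proposition}

\begin{proof}
Suppose that $x(B)>6k$. Then $nf(k+1)\leq k+1<x(B)/3$ and $h_{k+1}(B)\leq k<x(B)^{2}/36$. Hence (\ref{psi2}) gives
\begin{equation}
x(B)^{2}\leq3\Psi(B)\quad\text{whenever }x(B)>6k. \label{big}
\end{equation}

Put $d_y(S)=x(S\cap C(y))$ and $d_y^{*}(S)=d_y(S)\one(d_y(S)>6k)$. For $T\in\mathcal{T}$, identity (\ref{once}) implies that
\[
1\leq\sum_{y\in T}I\big[\one(T\subset S)d_y(S)\big]\leq18k\,\tau(T)+\sum_{y\in T}I\big[\one(T\subset S)d_y^{*}(S)\big].
\]
Multiplying by $\pi(T)$ and summing over $\mathcal{T}$, we get
\begin{equation}
L_1\leq18k\sum_T\pi(T)\tau(T)+I\Big[\sum_{y\in S}d_y^{*}(S)\sum_{T:\,y\in T\subset S}\pi(T)\Big]. \label{split}
\end{equation}
By (\ref{q}) and $x_w\geq3/4$,
\[
\sum_T\pi(T)\tau(T)=\sum_{u\sim v}x_ux_v\sum_{w\in C(u)\cap C(v)}x_w\tau(\{u,v,w\})^{2}\leq\frac43L_2.
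\]

To bound the innermost sum in (\ref{split}), fix the position of $y$ in $T$. Then another fixed position holds a vertex $y'\in S\cap C(y)$, and the third vertex lies in $C(\{y,y'\})$. Summing over the third vertex by (\ref{once}), and then over $y'$, we get at most $x_yd_y(S)$. There are three positions for $y$. So, by (\ref{occ}) and (\ref{big}), the last term of (\ref{split}) is at most
\[
3I\Big[\sum_{y\in S}x_yd_y(S)d_y^{*}(S)\Big]=3\,\E\sum_ix(B_i)^{2}\one\big(x(B_i)>6k\big)\leq9\sigma,
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Recall that $G$ is not $r$-partite. We have to show that $s<\lambda^{2}$.\bigskip

\textbf{Case: }$r=2$

Let $G$ have $m$ edges, and put $d=2m/n$. We begin as in the treatment of triangle-free graphs in \cite{ELW21}. Since $\tr A^{3}=0$,
\[
\mu_1^{3}\leq\sum_{\mu_i<0}|\mu_i|^{3}\leq(2m-s)^{3/2},
\]
and therefore
\[
s\leq2m-\mu_1^{2}\leq nd-d^{2}=n^{2}/4-(n/2-d)^{2}.
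\]
Erd\H{o}s \cite{Erd62} proved that a nonbipartite triangle-free graph has at most $(n-1)^{2}/4+1$ edges. Hence, for $n\geq6$, we have $n/2-d>1/2$, and so $s<\lfloor n^{2}/4\rfloor=\lambda^{2}$. If $n\leq5$, then $G=C_5$ and $s<5<\lambda^{2}$.\bigskip

In the other two cases, suppose that $s\geq\lambda^{2}$. By (\ref{cnnu}), (\ref{sig}) and (\ref{lam}),
\begin{equation}
cn\geq\nu\geq\frac{\lambda^{2}}{cn}\geq2\lambda-cn\geq cn-\frac{r}{2n}. \label{nu2}
\end{equation}
Since there are at most $r$ blocks, (\ref{nu}) and $\|\mathbf{x}\|^{2}\geq n$ give
\begin{equation}
\E\sum_i\Big(x(B_i)-\frac nr\Big)^{2}\leq\E\sum_ix(B_i)^{2}-\frac{n^{2}}{r}\leq cn^{2}-\nu n\leq\frac r2. \label{bal}
\end{equation}
If $B$ is the block containing $v$, the eigenequation at $v$ reads $\nu x_v=n-\E\,x(B)$. Hence (\ref{bal}) shows that $|\nu x_v-cn|\leq\sqrt{r/2}$. In view of (\ref{nu2}), for every $v$,
\begin{equation}
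1-\frac{\sqrt{2r}}{n}\leq x_v\leq1+O\Big(\frac{\sqrt r}{n}\Big). \label{flat}
\end{equation}
Here and below, the implied constants are absolute.\bigskip

\textbf{Case: }$n\geq9r^{5}$

Now $n\geq288$, and (\ref{flat}) gives $x_v>0.99$ for every $v$. With probability $x_v/n$, the first block is $C(v)$. So (\ref{bal}) implies that $x(C(v))\leq n/r+0.72\sqrt{rn}$. Using (\ref{flat}) again, we get
\[
|C(v)|\leq x(C(v))+\sqrt{2r}<\frac nr+\sqrt{rn}\leq\frac nr+\frac{n}{3r^{2}}<\frac{3n}{3r-1}.
\]
Thus the minimum degree of $G$ exceeds $(3r-4)n/(3r-1)$. By the theorem of Andr\'{a}sfai, Erd\H{o}s and S\'{o}s \cite{AES74}, a $K_{r+1}$-free graph with this property is $r$-partite, a contradiction.\bigskip

\textbf{Case: }$r\geq r_0$

Set $\varepsilon=r^{-1/2}$. Since $n>r$, it follows from (\ref{nu2}) and (\ref{flat}) that $x_v$, $\zeta$ and $z_{uv}$ are all $1+O(\varepsilon)$. In particular, Propositions \ref{pvar2} and \ref{plin} apply if $r_0$ is large. By (\ref{sig}),
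\begin{equation}
s-\nu^{2}\geq\lambda^{2}-\nu^{2}\geq2\nu(\lambda-\nu)\geq2\zeta\sigma. \label{gap}
\end{equation}

First, compare (\ref{gap}) with (\ref{b1}). This gives $\sigma\leq W/2$, and so Proposition \ref{pvar2} yields $W\leq324\Lambda/k$. Since $L_2\leq W$, Proposition \ref{plin} implies that
\begin{equation}
0<L_1\leq29kW\leq10^{4}\Lambda. \label{l1}
\end{equation}

Second, compare (\ref{gap}) with (\ref{b2}). We have
\[
\sum_{u\sim v}(1-q_{uv})^{2}=L_2+O(\varepsilon L_1).
\]
Also, by (\ref{tri}) and the inequality $q(1-q)\geq\frac12\min\{q,1-q\}$,
\[
\sum_{u\not\sim v}q_{uv}(z_{uv}-q_{uv})\geq\Lambda-O(\varepsilon L_1).
\]
Using (\ref{l1}) and $2\zeta\geq1$, we conclude that
\[
L_2\geq\sigma+\Lambda-O(\varepsilon\Lambda).
\]
In particular, $L_2\geq\Lambda/2$ if $r_0$ is large. The Cauchy--Schwarz inequality and (\ref{l1}) now give
\[
L_3\geq\frac{L_2^{2}}{L_1}\geq\frac{\Lambda}{4\cdot10^{4}}.
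\]
Since $\Lambda>0$, Proposition \ref{ptwo} shows that, for large $r_0$,
\[
W\geq L_2+L_3\geq\sigma+\Lambda+\Big(\frac{1}{4\cdot10^{4}}-O(\varepsilon)\Big)\Lambda>\sigma+\Lambda.
\]
This contradicts Proposition \ref{pvar}, and the theorem follows.
\end{proof}

\section{Concluding remarks}

Under the hypotheses of Theorem \ref{th1}, the Tur\'{a}n graph is the unique maximizer of $\sum_{\mu_i>0}\mu_i^{p}$ for every $p\geq2$, because this sum is at most $s^{+}(G)^{p/2}$. For $1\leq p<2$ this is false. Indeed, let $n=kr$ and remove from $T_r(n)$ a perfect matching between two classes. The resulting graph has spectral radius at least $cn-1$, and it has the eigenvalue $1$ with multiplicity at least $k-1$. For fixed $r$ and large $n$, we have $(cn-1)^{p}+k-1>(cn)^{p}$.

We expect that (\ref{main}) holds for all $n$ and $r\geq2$. What remains open is a finite set of non-$r$-partite graphs, all with $3\leq r<r_0$ and $n<9r^{5}$. Our value of $r_0$ is effective but very large. The reason is that the entries $z_{uv}$ in (\ref{b2}) are close to $1-1/r$, whereas the last case of the proof needs them to be close to $1$.

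\end{document}
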